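# HALF-DERIVATIVE DISSIPATION AND THE GLOBAL QUASINEUTRAL LIMIT FOR THE IONIC VLASOV–POISSON–LANDAU SYSTEM

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study ions in $\mathbb R^3$ with Maxwell–Boltzmann electrons and with Landau (Coulomb), hard-sphere or Fokker–Planck collisions. At zero Debye length the potential is a local function of the density, and the equation loses one derivative. We prove that this singular equation is nevertheless globally well posed near a Maxwellian in Sobolev spaces, for every ratio of electron to ion temperature. The estimates are uniform in the Debye length $\varepsilon$, and the quasineutral limit holds uniformly in time at the optimal rate $\varepsilon^2$. The result also covers the collisional Vlasov–Dirac–Benney equation and the periodic Vlasov–Riesz–Fokker–Planck system of every order. The proof rests on a bounded interaction functional that couples all consecutive Hermite moments and dissipates half a spatial derivative of each of them. Negative Sobolev estimates supply the time decay needed to close the argument.

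## 1. Introduction

The ions of a collisional plasma with thermalized electrons are governed by

$$\begin{cases}\partial_tF+v\cdot\nabla_xF-\nabla\phi\cdot\nabla_vF=\mathcal C(F),\\ -\varepsilon^2\Delta\phi=\rho-e^{\phi/\tau},\qquad \rho=\int_{\mathbb R^3}F\,\mathrm dv,\\ F|_{t=0}=F_0.\end{cases}\tag{1.1}$$

Here $F(t,x,v)\ge0$ is the ion distribution, with $x,v\in\mathbb R^3$. The parameter $\varepsilon\in[0,1]$ is the Debye length, and $\tau>0$ is the ratio of electron to ion temperature. We allow three collision operators. The first two have the form $\mathcal C(F)=Q(F,F)$, with the Landau operator for Coulomb interactions

$$Q(F_1,F_2)=\nabla_v\cdot\int\Phi(v-v_*)\big[F_1(v_*)\nabla F_2(v)-\nabla F_1(v_*)F_2(v)\big]\mathrm dv_*,\qquad \Phi(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big),$$

or the Boltzmann operator for hard spheres

$$Q(F_1,F_2)=\iint|(v-v_*)\cdot\omega|\big[F_1(v_*')F_2(v')-F_1(v_*)F_2(v)\big]\mathrm d\omega\,\mathrm dv_*.$$

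The third is the Fokker–Planck operator $\mathcal C(F)=\nabla_v\cdot(\nabla_vF+vF)$.

The Debye length is very small in most plasmas, and one commonly sets $\varepsilon=0$. This gives the quasineutral law $\phi=\tau\log\rho$. Its linearized version $\phi=\rho-1$ defines the Vlasov–Dirac–Benney equation. In both cases the force is one derivative rougher than $F$. None of the three collision operators acts on $x$, and the hard-sphere operator has no smoothing effect at all.

We first recall what is known about this loss. Without collisions, the limit equation is in general ill posed in Sobolev spaces [1, 17]. Han-Kwan and Rousset [18] proved local well-posedness and the quasineutral limit, on a finite time interval, for Penrose stable Sobolev data. See [11] for a survey. Local theories for potentials that are smoother than the density are given in [4, 5].

With collisions, Braukhoff [3] obtained analytic solutions and an ill-posedness result for a semiconductor model of Dirac–Benney type. The closest work is that of Choi, Jeong and Kang [6] on the Vlasov–Riesz–Fokker–Planck system near a Maxwellian. They construct global Sobolev solutions for the milder Riesz potentials. For the more singular ones, including the Dirac potential, they require analytic data. For (1.1) at fixed $\varepsilon>0$, Li and Wang [21] constructed global solutions on the torus with Boltzmann collisions. The system with Landau collisions is derived in [9], and limits from such kinetic systems to fluid models are studied in [22, 26]. To our knowledge, Sobolev well-posedness of (1.1) at $\varepsilon=0$ and the quasineutral limit at fixed collision frequency have been open for all three operators.

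In this paper we settle both questions near the Maxwellian $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, globally in time. We treat the general field law

$$\phi=\mathcal V\big(\varrho-G(\phi)\big),\qquad \varrho=\rho-1,\qquad 0\le\mathcal V(\xi)\le M.\tag{1.2}$$

Here $\mathcal V$ is a Fourier multiplier with even measurable symbol, and $G$ is smooth with $G(0)=G'(0)=0$. The potential is always the unique small solution of (1.2). System (1.1) corresponds to

$$\mathcal V_\varepsilon(\xi)=(\tau^{-1}+\varepsilon^2|\xi|^2)^{-1},\qquad G(\phi)=e^{\phi/\tau}-1-\phi/\tau,\qquad M=\tau.\tag{1.3}$$

Write $F=\mu+\sqrt\mu f$, and set

$$A=\nabla_v+\tfrac v2,\qquad A^*=-\nabla_v+\tfrac v2,\qquad \mathsf N=A^*\cdot A.$$

Then

$$\partial_tf+v\cdot\nabla_xf+\nabla\phi\cdot v\sqrt\mu+\nabla\phi\cdot A^*f+Lf=\Gamma(f,f).\tag{1.4}$$

For the first two operators, $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$ and $Lf=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu)$. For the third, $L=\mathsf N$ and $\Gamma=0$.

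With $|\cdot|_2$ the norm of $L^2_v$, the dissipation norm is

$$|g|_D^2=\begin{cases}|\langle v\rangle^{-3/2}\nabla_vg|_2^2+|\langle v\rangle^{-3/2}v\wedge\nabla_vg|_2^2+|\langle v\rangle^{-1/2}g|_2^2&\text{(Landau)},\\ |\langle v\rangle^{1/2}g|_2^2&\text{(hard spheres)},\\ |\nabla_vg|_2^2+|\langle v\rangle g|_2^2&\text{(Fokker–Planck)}.\end{cases}$$

We also use the weak norm $|g|_X=|(1+\mathsf N)^{-3/4}g|_2$, which controls every polynomial moment of $\sqrt\mu\,g$. For an integer $n$, let $w_k=\langle v\rangle^{2(n-k)}$ and $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$, and define

$$\mathcal E_n[g]=\sum_{|\alpha|+|\beta|\le n}\|w_{|\alpha|+|\beta|}\partial^\alpha_\beta g\|^2,\qquad \mathcal D_n[g]=\sum_{|\alpha|+|\beta|\le n}\|w_{|\alpha|+|\beta|}\partial^\alpha_\beta g\|_D^2+\|g\|_{H^{n+1/2}X}^2.$$

**Theorem 1.1.** *Fix one of the three collision operators, $M>0$, $G$, an integer $N\ge9$ and $\vartheta\in(1,3/2)$. There are constants $\delta_0,\delta_1,C>0$, independent of $\mathcal V$, with the following properties. Suppose that $\mu+\sqrt\mu f_0\ge0$ and*

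$$M_0^2:=\mathcal E_N[f_0]+\|\Lambda^{-\vartheta}f_0\|^2\le\delta_0^2.\tag{1.5}$$

(i) *The system (1.2), (1.4) has a global solution $f\in C([0,\infty);H^{N-1}_{x,v})$ with $F\ge0$ and*

$$\sup_{t\ge0}\mathcal E_N[f(t)]+\int_0^\infty\mathcal D_N[f(t)]\,\mathrm dt\le CM_0^2.\tag{1.6}$$

*It is unique among solutions with $\mathcal E_N[f]\le\delta_1^2$ and $\mathcal D_N[f]\in L^1_{\rm loc}([0,\infty))$.*

(ii) *For all $t\ge0$,*

$$\|\Lambda^{-\vartheta}f(t)\|\le CM_0,\qquad \|f(t)\|_{H^4_xL^2_v}\le CM_0(1+t)^{-\vartheta/2}.\tag{1.7}$$

(iii) *Let $\tilde f$ be the solution for another such pair $(\tilde f_0,\tilde{\mathcal V})$, and set $d=\sup_\xi\langle\xi\rangle^{-2}|\mathcal V(\xi)-\tilde{\mathcal V}(\xi)|$. Then*

$$\sup_{t\ge0}\|f(t)-\tilde f(t)\|^2\le C\big(\mathcal E_5[f_0-\tilde f_0]+d^2\big).\tag{1.8}$$

**Remark 1.2.** *No decay of $\mathcal V(\xi)$ at infinity is required. The choice $\mathcal V\equiv1$, $G=0$ is the Vlasov–Dirac–Benney equation with collisions. By (1.6), the density belongs to $1+L^2(0,\infty;H^{N+1/2})$, so it gains half a derivative even for hard spheres.*

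**Remark 1.3.** *The negative norm in (1.5) is controlled by the $L^2_v(L^1_x\cap L^2_x)$ norm. The value $N=9$ is not optimized. The constants depend on the collision frequency, which we have set to one. Unscreened Riesz potentials on $\mathbb R^3$ are unbounded at $\xi=0$ and are not covered.*

The uniformity in $\mathcal V$ yields the quasineutral limit.

**Theorem 1.4.** *Let $\tau>0$, and let $f_0$ be as in Theorem 1.1 for the law (1.3). For each $\varepsilon\in[0,1]$, the system (1.1) has a global solution $(f^\varepsilon,\phi^\varepsilon)$ satisfying (1.6) and (1.7) uniformly in $\varepsilon$. Moreover,*

$$\sup_{t\ge0}\big(\|f^\varepsilon(t)-f^0(t)\|+\|\phi^\varepsilon(t)-\phi^0(t)\|\big)\le C\varepsilon^2.\tag{1.9}$$

*The power $\varepsilon^2$ in (1.9) cannot be improved if the initial density is not constant.*

On the torus we remove the analyticity assumption of [6] for all Riesz orders.

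**Theorem 1.5.** *Consider Fokker–Planck collisions on $\mathbb T^3\times\mathbb R^3$ with $\phi=\Lambda^{-2\sigma}(\rho-1)$, where $\sigma\ge0$. Let $N\ge9$, $F_0\ge0$ and $\int(\rho_0-1)\,\mathrm dx=0$, and let $M_0^2=\mathcal E_N[f_0]$ be sufficiently small. Then Theorem 1.1(i) holds, and $\|f(t)\|_{H^4_xL^2_v}\le CM_0e^{-\lambda t}$ for some $\lambda>0$.*

For comparison, we recall the theory for the classical Poisson law. Guo constructed global solutions near Maxwellians for hard spheres [13] and for the Landau operator [15]. The whole-space Landau problem was solved in [8, 24]. These proofs use the regularity gained from the Poisson equation. They recover the dissipation of the fluid moments from finitely many moment equations, as in Kawashima's method [20] and in hypocoercivity [2, 7]. That dissipation has the same differential order as the energy, so it cannot compensate for a lost derivative.

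We now describe the proof. At order $|\alpha|=N$ the difficult term is

$$\int\nabla\partial^\alpha\phi\cdot\langle A^*f,\partial^\alpha f\rangle\,\mathrm dx.\tag{1.10}$$

Both factors are velocity averages of top-order derivatives of $f$. Half a derivative on each of them is therefore enough.

Our starting point is an idea of Xu and Zhang [25] for the fractional Navier–Stokes–Poisson system. They adapt the order of the interaction term $\int u\cdot\nabla\Lambda^{2a-2}\varrho\,\mathrm dx$ to obtain the fractional dissipation $\|\Lambda^a\varrho\|^2$. At their endpoint $a=1/2$, the functional is bounded on $L^2$ and dissipates half a derivative. In a fluid, viscosity absorbs the resulting error $\|\Lambda^{1/2}u\|^2$. Here there is no viscosity. We instead absorb that error with the same functional between the first and second Hermite moments, and continue through the whole hierarchy. The weights must be small enough for the sum to be bounded, and they must make its time derivative coercive in the presence of a field of arbitrary strength. Lemma 2.1 constructs such weights explicitly.

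The gain of half a derivative for velocity averages goes back to [10]. Jabin, Lin and Tadmor [19] obtained it for free transport from a positive commutator, and a related kinetic smoothing effect is central in [18]. Our functional is a commutator of this kind that also incorporates the field and is compatible with the collision norms. The weights $w_k$ and the factor $e^\phi$ are taken from Guo [15]. The negative Sobolev argument is that of Guo and Wang [16], in the form used in [25].

Section 2 contains the interaction functional and the energy estimates, and Section 3 the negative Sobolev estimate. Theorem 1.1 is proved in Section 4, and Theorems 1.4 and 1.5 in Section 5. Appendix A gathers the auxiliary inequalities.

**Notation.** We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2_v$. The inner product and norm of $L^2_{x,v}$ or $L^2_x$ are $(\cdot,\cdot)$ and $\|\cdot\|$. For a space $Y$ of functions of $v$, we write $H^rY=H^r(\mathbb R^3_x;Y)$ and $\|\cdot\|_Y=\|\cdot\|_{L^2Y}$, and $Y'$ denotes the dual space. We set $\Lambda=(-\Delta_x)^{1/2}$ and

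$$\|g\|_*=\|\Lambda\langle\Lambda\rangle^{-1/2}g\|_X.$$

For functions of $x$ alone, $X$ is omitted, so that $\|\phi\|_*=\|\nabla\phi\|_{H^{-1/2}}$. The orthogonal projections onto $\ker L$ and onto $\sqrt\mu$ are $P$ and $P_0$, and $\varrho_g=\langle g,\sqrt\mu\rangle$. The constants $C$, $\lambda>0$, and those implicit in $\lesssim$, depend only on $M,G,N,\vartheta$ and the collision operator.

## 2. Energy estimates

We first construct the interaction functional. Recall that $[A_i,A_j^*]=\delta_{ij}$, that $v=A+A^*$, and that $\mathsf N$ has eigenvalues $0,1,2,\dots$. For a positive sequence $p=(p_j)_{j\ge0}$, define the antisymmetric operators

$$K_i=A_i^*\,p(\mathsf N)-p(\mathsf N)A_i,\qquad K_\omega=\sum_i\omega_iK_i.$$

**Lemma 2.1.** *There is a positive sequence $p$, equal to a constant multiple of $(j+J)^{-1/2}$ for large $j$, such that*

$$\operatorname{Re}\big\langle K_\omega g,(v\cdot\omega)(g+cP_0g)\big\rangle\ge\lambda|g|_X^2\tag{2.1}$$

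*for all $\omega\in\mathbb S^2$, $c\in[0,M]$ and complex Schwartz functions $g$.*

*Proof.* By rotation we may take $\omega=e_1$. Expand $g$ in Hermite functions and fix the indices in $v_2,v_3$, with sum $m$. Let $x_l$ be the coefficient with index $l$ in $v_1$, and put $j=l+m$. Then

$$(K_1g)_l=\sqrt l\,p_{j-1}x_{l-1}-\sqrt{l+1}\,p_jx_{l+1},\qquad (v_1g)_l=\sqrt l\,x_{l-1}+\sqrt{l+1}\,x_{l+1}.$$

This family of coefficients contributes to the left side of (2.1) the amount

$$\sum_l\big[(l+1)p_j-lp_{j-1}\big]|x_l|^2+\sum_l\sqrt{(l+1)(l+2)}\,(p_j-p_{j+1})\operatorname{Re}x_l\bar x_{l+2}.$$

When $m=0$ there is the additional term

$$c\big(p_0|x_0|^2-\sqrt2\,p_1\operatorname{Re}x_0\bar x_2\big)\ge-\frac{Mp_1^2}{2p_0}|x_2|^2.$$

Set $r_j=p_j/p_{j-1}$ and use

$$2\sqrt{(l+1)(l+2)}\,|x_lx_{l+2}|\le(l+1)r_{j+1}^{-1}|x_l|^2+(l+2)r_{j+1}|x_{l+2}|^2.$$

The contribution is then at least $\sum_l\gamma_{l,j}\,p_j|x_l|^2$, where

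$$\gamma_{l,j}=1+l\Big(1-\frac1{r_j}\Big)-\frac{l+1}2\Big|1-\frac1{r_{j+1}}\Big|-\frac l2\,\frac{|r_{j-1}-1|}{r_j}\mathbf 1_{l\ge2}-\frac{Mr_1}{2r_2}\mathbf 1_{l=j=2}.$$

The second term is absent when $l=0$. It suffices to arrange that $\gamma_{l,j}\ge\lambda(1+j)^{-1}$ for $0\le l\le j$.

Choose

$$q_1=1,\qquad q_j=\max\{1,(4M+2)j^{-1/4}\}\quad(j\ge2),\qquad p_j=(j+J)^{-1/2}\prod_{i=1}^jq_i.$$

Then $q_j=1$ for $j\ge j_0:=\lceil(4M+2)^4\rceil$, and $r_j\to q_j$ as $J\to\infty$. We distinguish two ranges of $j$.

**Case 1: $j\le j_0$.** There are finitely many pairs $(l,j)$. It is therefore enough to check that $\gamma_{l,j}>0$ with $r$ replaced by $q$, and then to take $J\ge3$ large. With this replacement,

$$\gamma_{0,0}=1,\qquad \gamma_{0,1}\ge\tfrac12,\qquad \gamma_{1,1}=1/q_2.$$

For $j\ge2$ we have $1\le q_{j+1}\le q_j$. Hence $\gamma_{l,j}\ge1/2$ if $l\le1$. Since $q_1=1$ and $q_2\ge2M$, we also have $\gamma_{2,2}\ge\frac12-\frac M{2q_2}\ge\frac14$. Finally, for $j\ge3$ and $l\ge2$,

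$$\gamma_{l,j}\ge\frac12-\frac l2\Big(\frac{q_{j-1}}{q_j}-1\Big)\ge\frac12-\frac j{8(j-1)}\ge\frac14.$$

**Case 2: $j>j_0$.** Put $y=j+J$. Now $r_i=(1-(i+J)^{-1})^{1/2}$ for $i=j-1,j,j+1$. Each of the three numbers

$$|1-1/r_j|,\qquad |1-1/r_{j+1}|,\qquad |r_{j-1}-1|/r_j$$

is at most $1/(2(y-2))$. Consequently,

$$\gamma_{l,j}\ge1-\frac{l+1/4}{y-2}\ge\frac{J-9/4}{j+J-2}.$$

Together, the two cases prove (2.1). □

Fix this sequence. The linearized transport operator and the modified energy operator are

$$\mathcal Tg=v\cdot\nabla_x(g+\mathcal VP_0g),\qquad \mathbb M=I+\mathcal VP_0+\kappa\mathbb K,$$

where

$$\mathbb K=\sum_i\mathcal R_iK_i,\qquad \mathcal R_i=\partial_{x_i}\langle\Lambda\rangle^{-1}.$$

Both $\mathbb K$ and $\mathbb M$ are symmetric. The first term in the Hermite expansion of $(\mathbb Kg,g)$ is

$$2p_0\int\langle g,v\sqrt\mu\rangle\cdot\nabla\langle\Lambda\rangle^{-1}\varrho_g\,\mathrm dx.$$

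At high frequencies this is the endpoint interaction term of [25]. We measure the linear dissipation by

$$\mathsf D[g]=\|(I-P)g\|_D^2+\|g\|_*^2.$$

**Lemma 2.2.** *For a sufficiently small $\kappa>0$, the operator $\mathbb M$ commutes with Fourier multipliers in $x$ and is bounded on $L^2Y$ for $Y=L^2_v,D,X$. Moreover,*

$$(\mathbb Mg,g)\simeq\|g\|^2,\qquad \mathsf D[\mathbb Mg]\lesssim\mathsf D[g].$$

*If $\partial_tg+\mathcal Tg+Lg=S$, then*

$$\frac12\frac{\mathrm d}{\mathrm dt}(\mathbb Mg,g)+\lambda\mathsf D[g]\le(S,\mathbb Mg).\tag{2.2}$$

*Proof.* Boundedness and the equivalence of norms follow from Lemma A.2. That lemma and the inequality $|Pg|_D\lesssim|g|_X$ also give

$$\|\mathbb Kg\|_D\lesssim\|\Lambda\langle\Lambda\rangle^{-1}g\|_D\lesssim\|(I-P)g\|_D+\|g\|_*.\tag{2.3}$$

Since $(I-P)\mathbb Mg=(I-P)(g+\kappa\mathbb Kg)$, we obtain $\mathsf D[\mathbb Mg]\lesssim\mathsf D[g]$.

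Let $u=g+\mathcal VP_0g$. Then $(u,\mathcal Tg)=(u,v\cdot\nabla_xu)=0$ and $(u,Lg)=(g,Lg)$. By Plancherel's theorem and (2.1), with $\omega=\xi/|\xi|$ and $c=\mathcal V(\xi)$,

$$(\mathbb Kg,\mathcal Tg)=\int\frac{|\xi|^2}{\langle\xi\rangle}\operatorname{Re}\big\langle K_\omega\hat g,(v\cdot\omega)(\hat g+cP_0\hat g)\big\rangle\,\mathrm d\xi\ge\lambda\|g\|_*^2.$$

Lemma A.1(i) and (2.3) now yield

$$(\mathbb Mg,\mathcal Tg+Lg)\ge\lambda\|(I-P)g\|_D^2+\kappa\lambda\|g\|_*^2-C\kappa\|(I-P)g\|_D\big(\|(I-P)g\|_D+\|g\|_*\big).$$

Taking $\kappa$ small proves (2.2). □

We turn to the nonlinear problem. Let $f$ and $\tilde f$ be solutions with multipliers $\mathcal V$ and $\tilde{\mathcal V}$. For the rest of this section we assume *a priori* that

$$\mathcal E_N[f]\le\delta_1^2,\qquad \mathcal E_N[\tilde f]\le\delta_1^2,\tag{2.4}$$

where $\delta_1$ is small. Set $g=f-\tilde f$ and $\varphi=\phi-\tilde\phi$. Then

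$$\partial_tg+v\cdot\nabla_xg+\nabla\phi\cdot A^*g+\nabla\varphi\cdot v\sqrt\mu+Lg=-\nabla\varphi\cdot A^*\tilde f+\Gamma(f,g)+\Gamma(g,\tilde f),\tag{2.5}$$

and

$$\varphi=\mathcal V\varrho_g+\psi,\qquad \psi=-\mathcal V\big(G(\phi)-G(\tilde\phi)\big)+r,\qquad r=(\mathcal V-\tilde{\mathcal V})\big(\tilde\varrho-G(\tilde\phi)\big).\tag{2.6}$$

We estimate $g$ at order $n$ in two settings at once.

- **Setting (a):** $n=N$ and $\tilde f=0$, so that $g=f$ and $r=0$. Here $f$ is assumed to be smooth and rapidly decreasing in $v$.
- **Setting (b):** $n=5$ and $\tilde f$ is arbitrary. Here (2.4) leaves enough derivatives and weights to justify the computations.

Put $R=\|r\|_{H^{n+1/2}}$. The low-order energy and dissipation are

$$\mathcal E_\flat[f]=\sum_{|\alpha|\le4}(\mathbb M\partial^\alpha f,\partial^\alpha f),\qquad \mathcal D_\flat[f]=\sum_{|\alpha|\le4}\mathsf D[\partial^\alpha f].$$

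Note that

$$\|\nabla_xf\|_{H^{7/2}X}+\|\nabla_xf\|_{H^3D}+\|f\|_{L^\infty D}\lesssim\sqrt{\mathcal D_\flat[f]}.\tag{2.7}$$

We also have $|A^*g|_{X'}\lesssim\sum_{j+|\beta|\le3}|\langle v\rangle^j\partial_\beta g|_2$. Therefore

$$\|A^*g\|_{H^{m-3}X'}\lesssim\sqrt{\mathcal E_m[g]}\qquad(m\ge3).\tag{2.8}$$

**Lemma 2.3.** *Under (2.4), we have $\|\phi\|_{H^N}\lesssim\delta_1$ and*

$$\|\nabla\phi\|_{H^{7/2}}+\|\partial_t\phi\|_{H^2}\lesssim\sqrt{\mathcal D_\flat[f]},\qquad \|G(\phi)\|_{H^{9/2}}\lesssim\delta_1\sqrt{\mathcal D_\flat[f]}.\tag{2.9}$$

*In both settings,*

$$\|\psi\|_{H^{n+1/2}}\lesssim\delta_1\|g\|_{H^{n+1/2}X}+R,\qquad \|\varphi\|_{H^{n+1/2}}\lesssim\|g\|_{H^{n+1/2}X}+R,\tag{2.10}$$

$$\|\psi\|_{H^{1/2}}\lesssim\delta_1\|g\|_*+R,\qquad \|\varphi\|_*\lesssim\|g\|_*+R.\tag{2.11}$$

*In setting (b), $R\lesssim d\sqrt{\mathcal D_N[\tilde f]}$.*

*Proof.* The operator $\mathcal V$ has norm at most $M$ on every $H^s$. Thus (1.2) is solved by contraction in the algebra $H^N$, and $\|\phi\|_{H^N}\lesssim\|\varrho\|_{H^N}$. Differentiating (1.2) gives

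$$\partial\phi=\mathcal V\big(\partial\varrho-G'(\phi)\partial\phi\big),\qquad \partial\in\{\partial_t,\partial_{x_i}\},$$

where $\|G'(\phi)\|_{H^N}\lesssim\delta_1$. Since $\partial_t\varrho=-\operatorname{div}\langle f,v\sqrt\mu\rangle$, the first bound in (2.9) follows from (2.7).

Next write $G(\phi)-G(\tilde\phi)=\gamma\varphi$, with $\|\gamma\|_{H^N}\lesssim\delta_1$. By (A.5),

$$\|\gamma\varphi\|_{H^{1/2}}\lesssim\delta_1\|\varphi\|_*.$$

We also have $\|\gamma\varphi\|_{H^{n+1/2}}\lesssim\delta_1\|\varphi\|_{H^{n+1/2}}$. This is the algebra property in setting (b), and Moser's estimate for $G(\phi)$ in setting (a). Inserting these bounds in (2.6) and absorbing the small terms gives (2.10) and (2.11).

The bound for $G(\phi)$ in (2.9) follows from the $H^{1/2}$ estimate with $\tilde\phi=0$, together with $\nabla G(\phi)=G'(\phi)\nabla\phi$. Finally, in setting (b),

$$R\le d\,\|\tilde\varrho-G(\tilde\phi)\|_{H^{15/2}}\lesssim d\,\|\tilde\varrho\|_{H^{15/2}}\lesssim d\sqrt{\mathcal D_N[\tilde f]}.\qquad\square$$

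At low order the nonlinear terms are absorbed entirely by the dissipation.

**Lemma 2.4.** *Under (2.4),*

$$\frac{\mathrm d}{\mathrm dt}\mathcal E_\flat[f]+\lambda\mathcal D_\flat[f]\le0.\tag{2.12}$$

*Proof.* Write (1.4) as

$$\partial_tf+\mathcal Tf+Lf=\nabla\mathcal VG(\phi)\cdot v\sqrt\mu-\nabla\phi\cdot A^*f+\Gamma(f,f).\tag{2.13}$$

For $|\alpha|\le4$, apply (2.2) to $\partial^\alpha f$ and set $u=\mathbb M\partial^\alpha f$. Then $\mathsf D[u]\lesssim\mathcal D_\flat[f]$. The first source term contributes at most

$$C\|G(\phi)\|_{H^{9/2}}\|u\|_*\lesssim\delta_1\mathcal D_\flat[f].$$

By Leibniz's rule, (A.6), (2.8) and (2.9), the second contributes at most

$$C\|\nabla\phi\|_{H^{7/2}}\|A^*f\|_{H^6X'}\|u\|_*\lesssim\delta_1\mathcal D_\flat[f].$$

Since $P\Gamma(f,f)=0$, the third pairs only with $(I-P)u$. By (A.4) and (A.7),

$$\|\partial^\alpha\Gamma(f,f)\|_{D'}\lesssim\sum_{\alpha_1+\alpha_2=\alpha}\big\|\,|\partial^{\alpha_1}f|_2\,|\partial^{\alpha_2}f|_D\big\|\lesssim\delta_1\sqrt{\mathcal D_\flat[f]}.$$

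Summing over $\alpha$ and taking $\delta_1$ small proves (2.12). □

We now prove the main estimate, which has no loss of derivatives. Set

$$\mathcal Z=\sqrt{\mathcal D_\flat[f]}\quad\text{in setting (a)},\qquad \mathcal Z=\sqrt{\mathcal D_\flat[f]}+\mathcal D_N[f]+\mathcal D_N[\tilde f]\quad\text{in setting (b)}.$$

**Lemma 2.5.** *Under (2.4), in both settings there is a functional $\mathbf E_n\simeq\mathcal E_n[g]$ such that*

$$\frac{\mathrm d}{\mathrm dt}\mathbf E_n+\lambda\mathcal D_n[g]\le C\big(\|g\|^2+R^2+\mathcal Z\,\mathbf E_n\big).\tag{2.14}$$

*Proof.* We abbreviate $\mathcal E_n=\mathcal E_n[g]$ and $\mathcal D_n=\mathcal D_n[g]$, and put

$$\mathrm{Err}=\delta_1\mathcal D_n+\big(R+\sqrt{\mathcal Z\mathcal E_n}\big)\sqrt{\mathcal D_n}+\mathcal Z\mathcal E_n+R^2.$$

Let $k=|\alpha|+|\beta|\le n$. Applying $\partial^\alpha_\beta$ to (2.5) gives

$$\begin{aligned}&(\partial_t+v\cdot\nabla_x+\nabla\phi\cdot A^*)\partial^\alpha_\beta g+\partial_\beta L\partial^\alpha g+\sum_i\beta_i\partial^{\alpha+e_i}_{\beta-e_i}g+\nabla\partial^\alpha\varphi\cdot\partial_\beta(v\sqrt\mu)\\&\qquad=S_{\alpha\beta}-\mathbf 1_{|\alpha|=n}\nabla\partial^\alpha\varphi\cdot A^*f_\sharp.\end{aligned}\tag{2.15}$$

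Here $f_\sharp=f$ in setting (a) and $f_\sharp=\tilde f$ in setting (b). The last term is the singular term of (1.10), and $S_{\alpha\beta}$ collects all remaining terms.

**Step 1: The regular terms.** We claim that

$$\|w_kS_{\alpha\beta}\|_{D'}\lesssim\delta_1\sqrt{\mathcal D_n}+R+\sqrt{\mathcal Z\mathcal E_n}.\tag{2.16}$$

We use $|\cdot|_{D'}\lesssim|\langle v\rangle^{1/2}\cdot|_2$. If $u$ is a derivative of $g$ of order at most $k-1$, then (A.1) and the identity $w_{k-1}=\langle v\rangle^2w_k$ give

$$\|\langle v\rangle^{1/2}w_kBu\|\lesssim\sqrt{\mathcal D_n}\qquad\text{for }B\in\{1,v_i,\partial_{v_i}\}.\tag{2.17}$$

The commutator $[\partial^\alpha_\beta,\nabla\phi\cdot A^*]g$ is a sum of terms $(\partial^{\alpha'}\partial_{x_i}\phi)Bu$, in which $u$ has order at most $k-\max\{|\alpha'|,1\}$. There are three possibilities.

- If $|\alpha'|\le N-3$, the potential factor is $O(\delta_1)$ in $L^\infty$, and (2.17) applies.
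- If $N-2\le|\alpha'|\le N-1$, that factor is $O(\delta_1)$ in $L^2$. Now $u$ has order at most $k-3$, so we use (2.17) and $H^2\subset L^\infty$.
- The case $|\alpha'|=N$ occurs only in setting (a), and gives the singular term displayed in (2.15).

In setting (b) we must also treat $\partial^\alpha_\beta(\nabla\varphi\cdot A^*\tilde f)$. Apart from the singular term, it involves at most $n$ derivatives of $\varphi$. Since $N\ge9$, the factor containing $\tilde f$, multiplied by $\langle v\rangle^{1/2}w_k$, is $O(\delta_1)$ in $L^\infty_xL^2_v$. These terms are therefore controlled by (2.10).

For the collision terms we use (A.4). In setting (a) it produces products $|u_1|_2\,|w_ku_2|_D$, where $u_1,u_2$ are derivatives of $f$ whose orders add up to at most $k$. If $u_1$ has order at most $N-2$, we put it in $L^\infty_x$. Otherwise $u_2$ has order at most $1\le k-2$, and we put $u_2$ in $L^\infty_x$. Either way the $L^2_x$ norm of the product is $O(\delta_1\sqrt{\mathcal D_n})$.

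In setting (b) we always put the factor containing $f$ or $\tilde f$ in $L^\infty_x$. This gives the bound

$$C\delta_1\sqrt{\mathcal D_n}+C\big(\mathcal D_N[f]+\mathcal D_N[\tilde f]\big)^{1/2}\sqrt{\mathcal E_n},$$

and (2.16) follows.

**Step 2: The top order.** Let $|\alpha|=n$ and $h=h_\alpha=e^{\phi/2}\partial^\alpha g$. The factor $e^{\phi/2}$ cancels the term $\frac12v\cdot\nabla\phi$ in (2.15). Thus

$$\partial_th+\mathcal Th+Lh=\nabla\phi\cdot\nabla_vh+\tfrac12\partial_t\phi\,h-E\cdot v\sqrt\mu-e^{\phi/2}\nabla\partial^\alpha\varphi\cdot A^*f_\sharp+e^{\phi/2}S_{\alpha0},\tag{2.18}$$

where

$$E=(e^{\phi/2}-1)\nabla\partial^\alpha\varphi+\nabla\partial^\alpha\psi-\nabla\mathcal V\big((e^{\phi/2}-1)\partial^\alpha\varrho_g\big).$$

Multiplication by $e^{\pm\phi/2}-1$ has norm $O(\delta_1)$ on $H^sY$ for $|s|\le1$ and any Hilbert space $Y$. With (2.10), this gives

$$\|E\|_{H^{-1/2}}\lesssim\delta_1\sqrt{\mathcal D_n}+R,\qquad \|\mathbb Mh\|_D+\|\mathbb Mh\|_{H^{1/2}X}\lesssim\sqrt{\mathcal D_n}.$$

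We apply (2.2) to (2.18). By these bounds, (2.9) and (2.16), the second, third and fifth source terms contribute $O(\mathrm{Err})$. For the singular term, (A.6), (2.8) and (2.10) yield

$$\begin{aligned}\big|(e^{\phi/2}\nabla\partial^\alpha\varphi\cdot A^*f_\sharp,\mathbb Mh)\big|&\lesssim\|\varphi\|_{H^{n+1/2}}\|A^*f_\sharp\|_{H^2X'}\|\mathbb Mh\|_{H^{1/2}X}\\&\lesssim\delta_1\big(\sqrt{\mathcal D_n}+R\big)\sqrt{\mathcal D_n}.\end{aligned}$$

This is the point at which the two half derivatives replace the lost one.

It remains to treat $W=\nabla\phi\cdot\nabla_v$. This operator is antisymmetric, so $(Wh,h)=0$. Integration by parts in $v$ gives $|(Wh,\mathcal VP_0h)|\lesssim\|\nabla\phi\|_{L^\infty}\|h\|^2$. Finally, $2(Wh,\mathbb Kh)=([\mathbb K,W]h,h)$, and

$$[\mathbb K,W]=\sum_{i,l}\Big(\mathcal R_i(\partial_l\phi)[K_i,\partial_{v_l}]+[\mathcal R_i,\partial_l\phi]\,\partial_{v_l}K_i\Big).$$

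By Lemma A.2 and (A.8),

$$\|[\mathbb K,W]h\|\lesssim\|\nabla\phi\|_{H^3}\big(\|h\|+\|\nabla_vh\|_{H^{-1}L^2_v}\big)\lesssim\mathcal Z\sqrt{\mathcal E_n}.$$

The last inequality holds because $\nabla_v\partial^\alpha g$ is an $x$-derivative of a derivative of $g$ of total order $n$. Hence this source term also contributes $O(\mathrm{Err})$.

To bound the dissipation from below, observe that

$$\|h\|_D^2+\|h\|_{H^{1/2}X}^2\lesssim\mathsf D[h]+\|h\|_{H^{-1}X}^2,$$

and, for any $\eta>0$,

$$\|h\|_{H^{-1}X}^2\lesssim\|g\|_{H^{n-1}X}^2\le\eta\|g\|_{H^{n+1/2}X}^2+C_\eta\|g\|^2.$$

Set $\mathcal D^{\rm top}=\|\nabla_x^ng\|_D^2+\|g\|_{H^{n+1/2}X}^2$. Summing over $|\alpha|=n$ and taking $\eta$ small, we obtain

$$\frac{\mathrm d}{\mathrm dt}\sum_{|\alpha|=n}(\mathbb Mh_\alpha,h_\alpha)+\lambda\mathcal D^{\rm top}\le C\|g\|^2+C\,\mathrm{Err}.\tag{2.19}$$

**Step 3: The remaining derivatives.** For $0\le j\le n$, let

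$$\mathbf E^{(j)}=\sum\|e^{\phi/2}w_k\partial^\alpha_\beta g\|^2,\qquad \mathcal D^{(j)}=\sum\|w_k\partial^\alpha_\beta g\|_D^2.$$

Both sums run over $|\beta|=j$, $|\alpha|\le n-1$ and $k\le n$. Pair (2.15) with $e^\phi w_k^2h$, where now $h=\partial^\alpha_\beta g$. The terms containing $v\cdot\nabla\phi$ cancel again. The first operator in (2.15) therefore gives

$$\frac12\frac{\mathrm d}{\mathrm dt}\|e^{\phi/2}w_kh\|^2-\frac12\iint e^\phi\big(w_k^2\,\partial_t\phi-\nabla\phi\cdot\nabla_vw_k^2\big)h^2\,\mathrm dv\,\mathrm dx,$$

and the integral is $O(\mathcal Z\mathcal E_n)$ by (2.9).

The term with $L$ is handled by (A.2) or (A.3). For $j=0$, the error in (A.2) satisfies

$$\|\mathbf 1_{|v|\le C}\,\partial^\alpha g\|^2\lesssim\|g\|^2+\mathcal D^{\rm top},$$

by interpolation in $x$. The linear field term is at most

$$C\|\varphi\|_{H^n}\|w_kh\|_D\lesssim\big(\sqrt{\mathcal D^{\rm top}}+R\big)\|w_kh\|_D.$$

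The streaming term appears only for $j\ge1$. By (A.1), it is at most

$$C\|w_k\partial^{\alpha+e_i}_{\beta-e_i}g\|_D\Big(\|w_k\nabla_v\partial^\alpha_{\beta-e_i}g\|_D+\|w_{k-1}\partial^\alpha_{\beta-e_i}g\|_D\Big)\le\eta\mathcal D^{(j)}+C_\eta\big(\mathcal D^{(j-1)}+\mathcal D^{\rm top}\big).$$

Using (2.16) for $S_{\alpha\beta}$, summing, and taking $\eta$ small, we arrive at

$$\frac{\mathrm d}{\mathrm dt}\mathbf E^{(j)}+\lambda\mathcal D^{(j)}\le C\Big(\|g\|^2+\mathcal D^{\rm top}+\sum_{i<j}\mathcal D^{(i)}+\mathrm{Err}\Big).\tag{2.20}$$

Choose constants $1\gg\kappa_0\gg\dots\gg\kappa_n>0$ and define

$$\mathbf E_n=\sum_{|\alpha|=n}(\mathbb Mh_\alpha,h_\alpha)+\sum_{j=0}^n\kappa_j\mathbf E^{(j)}.$$

Combining (2.19) and (2.20) gives

$$\frac{\mathrm d}{\mathrm dt}\mathbf E_n+\lambda\mathcal D_n\le C\|g\|^2+C\,\mathrm{Err}.$$

Young's inequality and the smallness of $\delta_1$ now prove (2.14). □

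## 3. Negative Sobolev estimates

To use (2.14), we need $\|f\|^2$ and $\sqrt{\mathcal D_\flat[f]}$ to be integrable in time. This will follow from a bound on

$$\mathcal E_{-\vartheta}[f]=(\mathbb M\Lambda^{-\vartheta}f,\Lambda^{-\vartheta}f)\simeq\|\Lambda^{-\vartheta}f\|^2.$$

**Lemma 3.1.** *Under (2.4), we have*

$$\frac{\mathrm d}{\mathrm dt}\mathcal E_{-\vartheta}[f]\le C\sqrt{\mathcal E_N[f]\,\mathcal D_\flat[f]\,\mathcal E_{-\vartheta}[f]}+C\mathcal E_N[f]\,\|f\|^2,\tag{3.1}$$

*and*

$$\mathcal E_\flat[f]\lesssim\mathcal D_\flat[f]^{\frac\vartheta{1+\vartheta}}\big(\mathcal E_N[f]+\mathcal E_{-\vartheta}[f]\big)^{\frac1{1+\vartheta}}.\tag{3.2}$$

*Proof.* Apply (2.2) to $\Lambda^{-\vartheta}f$, using (2.13). The computation is justified by first replacing $\Lambda$ with $\eta+\Lambda$ and then letting $\eta\downarrow0$.

Let $1/q=1/2+\vartheta/3$, so that $q>1$. The Hardy–Littlewood–Sobolev inequality gives $\|\Lambda^{-\vartheta}S\|_Y\lesssim\|S\|_{L^qY}$ for any Hilbert space $Y$. Since $3/\vartheta\in(2,3)$, Hölder's inequality, (2.9) and (A.4) yield

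$$\begin{aligned}\|\Lambda^{-\vartheta}\nabla\mathcal VG(\phi)\|+\|\Lambda^{-\vartheta}(\nabla\phi\cdot A^*f)\|&\lesssim\|\nabla\phi\|\big(\|\phi\|_{L^{3/\vartheta}}+\|A^*f\|_{L^{3/\vartheta}L^2_v}\big)\lesssim\sqrt{\mathcal D_\flat\mathcal E_N},\\ \|\Lambda^{-\vartheta}\Gamma(f,f)\|_{D'}&\lesssim\|f\|\,\|f\|_{L^{3/\vartheta}D}\lesssim\|f\|\sqrt{\mathcal E_N}.\end{aligned}$$

The collision term pairs only with $(I-P)\mathbb M\Lambda^{-\vartheta}f$, whose $D$ norm is at most $C\,\mathsf D[\Lambda^{-\vartheta}f]^{1/2}$. Young's inequality proves (3.1).

For (3.2), let $u=\partial^\alpha f$ with $|\alpha|\le4$, and put $\theta=\vartheta/(1+\vartheta)$. Hölder's inequality in $v$ gives

$$\|(I-P)u\|\le\|\langle v\rangle^{-1/2}(I-P)u\|^\theta\,\|\langle v\rangle^{\vartheta/2}(I-P)u\|^{1-\theta}\lesssim\mathcal D_\flat^{\theta/2}\mathcal E_N^{(1-\theta)/2}.$$

Split $Pu$ at $|\xi|=1$. Hölder's inequality in $\xi$ bounds the low-frequency part by $C\|u\|_*^\theta\|\Lambda^{-\vartheta}f\|^{1-\theta}$. The high-frequency part is bounded both by $C\|u\|_*$ and by $C\sqrt{\mathcal E_N}$. This proves (3.2). □

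## 4. Global well-posedness and decay estimates

We first construct solutions for truncated multipliers and smooth data. We then compare these solutions and remove the truncation.

Suppose that $\mathcal V$ has bounded support. Then the map $\varrho\mapsto\phi$ is Lipschitz from a small ball of $H^N$, with the $L^2$ metric, into every $H^m$. Likewise, $\|\partial_t\phi\|_{H^m}\le C_{m,\mathcal V}\|f\|$. The field is thus smoother than in the Vlasov–Poisson case, and the standard local theory applies; see [15], [24, Section 2], [13] and [6].

We use that theory in the following form. For smooth, rapidly decreasing $f_0$ with $F_0\ge0$ and $\mathcal E_N[f_0]$ small, there is a local solution with $F\ge0$ and with $\mathcal E_m[f]$ continuous for every $m$. It can be continued as long as $\mathcal E_N[f]$ stays small. Smallness is needed only to absorb $\Gamma$ and to solve (1.2), so the threshold is independent of the support of $\mathcal V$. The field terms are handled by Gronwall's inequality and affect only the local existence time.

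Set $s=(1+\vartheta)/2$, so that $1<s<\vartheta$.

**Proposition 4.1.** *If $M_0$ is sufficiently small, these solutions are global. They satisfy (1.6), (1.7) and*

$$\int_0^\infty(1+t)^s\,\mathcal D_\flat[f]\,\mathrm dt\le CM_0^2,\tag{4.1}$$

*with constants independent of $\mathcal V$.*

*Proof.* Let

$$B^2=\sup_{[0,T]}\big(\mathcal E_N[f]+\|\Lambda^{-\vartheta}f\|^2\big),$$

and assume that $B\le\delta_1$. By (2.12) and (3.2),

$$\frac{\mathrm d}{\mathrm dt}\mathcal E_\flat+\lambda B^{-2/\vartheta}\mathcal E_\flat^{1+1/\vartheta}\le0.$$

Since $\mathcal E_\flat(0)\lesssim M_0^2$, integration gives

$$\mathcal E_\flat(t)\lesssim\big(M_0^{-2/\vartheta}+B^{-2/\vartheta}t\big)^{-\vartheta}.$$

As $M_0\le B$ and $\vartheta>1$, it follows that

$$\mathcal E_\flat(t)\lesssim B^2(1+t)^{-\vartheta},\qquad \int_0^T\|f\|^2\,\mathrm dt\lesssim M_0^{2-2/\vartheta}B^{2/\vartheta}.\tag{4.2}$$

Multiply (2.12) by $(1+t)^s$, integrate, and use (4.2). This and the Cauchy–Schwarz inequality give

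$$\int_0^T(1+t)^s\mathcal D_\flat\,\mathrm dt\lesssim B^2,\qquad \int_0^T\sqrt{\mathcal D_\flat}\,\mathrm dt\lesssim B.\tag{4.3}$$

Gronwall's inequality in (2.14), in setting (a), now yields

$$\sup_{[0,T]}\mathcal E_N[f]+\int_0^T\mathcal D_N[f]\,\mathrm dt\lesssim M_0^2+M_0^{2-2/\vartheta}B^{2/\vartheta}.\tag{4.4}$$

Integrating (3.1) gives $\sup_{[0,T]}\mathcal E_{-\vartheta}\lesssim M_0^2+B^3+B^4$. Therefore

$$B^2\lesssim M_0^2+M_0^{2-2/\vartheta}B^{2/\vartheta}+B^3.$$

Since $2/\vartheta<2$, Young's inequality and the smallness of $\delta_1$ imply $B\le CM_0$. For small $M_0$, a continuity argument shows that the solution is global. The stated bounds follow from (4.2)–(4.4). □

**Proposition 4.2.** *Let $f$ and $\tilde f$ be global solutions, with arbitrary admissible multipliers. Suppose that both satisfy (1.6) and (4.1) with $M_0$ replaced by a sufficiently small $\delta_0$. Then (1.8) holds.*

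*Proof.* We work in setting (b). Put

$$\mathcal I=\mathcal E_5[g(0)]+d^2,\qquad Y(t)=\sup_{[0,t]}\|g\|^2.$$

By the hypotheses and Lemma 2.3, $\int_0^\infty\mathcal Z\,\mathrm dt\lesssim1$ and $\int_0^\infty R^2\,\mathrm dt\lesssim d^2$. Hence (2.14) gives

$$\mathcal E_5[g(t)]\lesssim\mathcal I+t\,Y(t).\tag{4.5}$$

To estimate $Y$, write (2.5) as

$$\partial_tg+\mathcal Tg+Lg=-\nabla\psi\cdot v\sqrt\mu-\nabla\phi\cdot A^*g-\nabla\varphi\cdot A^*\tilde f+\Gamma(f,g)+\Gamma(g,\tilde f),$$

and apply (2.2). By (2.8), (2.9), (2.11) and (A.6), the first three source terms contribute at most

$$C\Big(\delta_1\sqrt{\mathsf D[g]}+R+\sqrt{\mathcal D_\flat[f]\,\mathcal E_5[g]}\Big)\sqrt{\mathsf D[g]}.$$

The two collision terms add up to $\Gamma(f,f)-\Gamma(\tilde f,\tilde f)$, which is orthogonal to $\ker L$. By (A.4), (A.7) and (2.7), their norm in $L^2D'$ is at most

$$C\delta_1\sqrt{\mathsf D[g]}+C\big(\mathcal D_\flat[f]+\mathcal D_\flat[\tilde f]\big)^{1/2}\|g\|.$$

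Consequently,

$$\frac{\mathrm d}{\mathrm dt}(\mathbb Mg,g)\lesssim R^2+\big(\mathcal D_\flat[f]+\mathcal D_\flat[\tilde f]\big)\mathcal E_5[g].$$

Insert (4.5) and integrate. Since $s>1$, the bound (4.1) absorbs the factor $t$, and we obtain

$$Y(t)\lesssim\mathcal I+\delta_0^2\,Y(t).$$

For small $\delta_0$ this is (1.8). □

*Proof of Theorem 1.1.* Let $\mathcal V_k=\mathcal V\,\mathbf 1_{|\xi|\le k}$. Choose $f_0^k\in C_c^\infty$ with $\mu+\sqrt\mu f_0^k\ge0$, converging to $f_0$ in the norm of (1.5). Such data are obtained by cutting off, mollifying, and multiplying by a constant slightly below one. The cutoffs converge in $\dot H^{-\vartheta}$ because $\vartheta<3/2$.

Proposition 4.1 provides global solutions $f^k$ with uniform bounds. For $k'\ge k$,

$$\sup_\xi\langle\xi\rangle^{-2}|\mathcal V_k-\mathcal V_{k'}|\le Mk^{-2}.$$

By Proposition 4.2, $(f^k)$ is therefore a Cauchy sequence in $C_b([0,\infty);L^2_{x,v})$. By interpolation it converges in $C_b([0,\infty);H^{N-1}_{x,v})$, and by (2.6) the potentials converge as well. The limit $f$ solves (1.2) and (1.4), and $F\ge0$. The bounds (1.6), (1.7) and (4.1) pass to the limit by lower semicontinuity.

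For uniqueness, apply (2.14) in setting (b), with $R=0$ and $g(0)=0$. The function $\mathcal Z$ is locally integrable in the stated class, so Gronwall's inequality gives $g=0$. Finally, part (iii) is Proposition 4.2. □

## 5. The quasineutral limit and periodic Riesz interactions

### 5.1. Proof of Theorem 1.4.

The multipliers in (1.3) satisfy

$$0\le\mathcal V_\varepsilon\le\tau,\qquad |\mathcal V_\varepsilon(\xi)-\mathcal V_0(\xi)|\le\tau^2\varepsilon^2|\xi|^2.$$

Theorem 1.1 thus gives the solutions and the uniform bounds, and (1.8) gives $\|f^\varepsilon-f^0\|\lesssim\varepsilon^2$. By (2.6),

$$\|\phi^\varepsilon-\phi^0\|\lesssim\|f^\varepsilon-f^0\|+\varepsilon^2\|\rho^0-1\|_{H^2}\lesssim\varepsilon^2.$$

This proves (1.9).

At $t=0$ the two densities agree, so

$$e^{\phi^\varepsilon/\tau}-e^{\phi^0/\tau}=\varepsilon^2\Delta\phi^\varepsilon.$$

Hence $\|\phi^\varepsilon(0)-\phi^0(0)\|\ge\lambda\varepsilon^2\|\Delta\phi^\varepsilon(0)\|$. By (1.9) and interpolation, $\Delta\phi^\varepsilon(0)\to\tau\Delta\log\rho_0$ in $L^2$. This limit is nonzero unless $\rho_0\equiv1$, which proves optimality. □

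### 5.2. Proof of Theorem 1.5.

Here $G=0$, $\Gamma=0$ and $P=P_0$. The symbol is $\mathcal V(\xi)=|\xi|^{-2\sigma}\le1$ on $\mathbb Z^3\setminus\{0\}$, and we set $\mathcal V(0)=0$. Conservation of mass shows that $Pf$ has zero mean. The same holds for $Pg$ when $g$ is a difference of two solutions, and for $P\mathbb Mg$, because $\mathbb K$ annihilates the zero mode.

For such functions, Poincaré's inequality gives

$$\|g\|_D^2+\|g\|_{H^{1/2}X}^2\lesssim\mathsf D[g].\tag{5.1}$$

On the torus, (A.5) and (A.6) hold with $\|\cdot\|_*$ replaced by the $H^{1/2}$ or $H^{1/2}X$ norm. In view of (5.1), the proofs in Section 2 and that of Proposition 4.2 apply with this replacement.

By (5.1), $\mathcal E_\flat\lesssim\mathcal D_\flat$. Thus (2.12) implies, for some $\lambda>0$,

$$e^{2\lambda t}\mathcal E_\flat(t)+\int_0^te^{2\lambda t'}\mathcal D_\flat(t')\,\mathrm dt'\lesssim M_0^2.$$

This replaces (4.2) and (4.3), and no negative norm is needed. Estimate (2.14) then gives (1.6). The construction in Section 4 completes the proof, once the approximate data $F_0^k$ are multiplied by constants tending to one so that they have the correct mass. □

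## Appendix A. Analytic tools

We begin with the collision operators. Below, $w=\langle v\rangle^\ell$ with $\ell\ge0$. The definitions of the norms give

$$\begin{gathered}|g|_X\lesssim|\langle v\rangle^{-1/2}g|_2\lesssim|g|_D\lesssim|\langle v\rangle g|_2+|\nabla_vg|_2,\qquad |Pg|_D\lesssim|g|_X,\\ |\langle v\rangle^{1/2}w\nabla_vg|_2\lesssim|w\nabla_vg|_D+|\langle v\rangle^2wg|_D.\end{gathered}\tag{A.1}$$

The first inequality follows by duality from $|\langle v\rangle^{1/2}g|_2\lesssim|(1+\mathsf N)^{3/4}g|_2$. In the last one, the second term on the right suffices for the Landau operator, and the first suffices for the other two.

**Lemma A.1.** *For each of the three collision operators, the following hold.*

(i) *The operator $L$ is symmetric, and $P_0L=0$. Moreover $P\Gamma(g,g)=0$, and*

$$\langle Lg,g\rangle\ge\lambda|(I-P)g|_D^2,\qquad |\langle Lg,h\rangle|\lesssim|(I-P)g|_D|h|_D.$$

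(ii) *We have*

$$\langle w^2Lg,g\rangle\ge\lambda|wg|_D^2-C|\mathbf 1_{|v|\le C}\,g|_2^2.\tag{A.2}$$

*For $|\beta|\ge1$ and $\eta>0$,*

$$\langle w^2\partial_\beta Lg,\partial_\beta g\rangle\ge\lambda|w\partial_\beta g|_D^2-\eta\sum_{|\beta'|=|\beta|}|w\partial_{\beta'}g|_D^2-C_\eta\sum_{|\beta'|<|\beta|}|w\partial_{\beta'}g|_D^2.\tag{A.3}$$

(iii) *We have*

$$|w\partial_\beta\Gamma(f,g)|_{D'}\lesssim\sum_{|\beta_1|+|\beta_2|\le|\beta|}\Big(|\partial_{\beta_1}f|_2|w\partial_{\beta_2}g|_D+|w\partial_{\beta_1}f|_D|\partial_{\beta_2}g|_2\Big).\tag{A.4}$$

*Proof.* For the Landau operator, (i) is in [12], (ii) is in [15, 23], and (iii) follows from [24, Proposition 2.2]. For hard spheres, (i) and (ii) are in [13, 14]. For the Fokker–Planck operator, they follow by integration by parts from $\mathsf N=-\Delta_v+|v|^2/4-3/2$.

We check (iii) for hard spheres. After the substitution $v_*=v+z$, the derivative $\partial_\beta$ falls only on $\sqrt{\mu(v_*)}$, $f$ and $g$. Pair the resulting expression with $w^2h$ and apply the Cauchy–Schwarz inequality, keeping the Gaussian factor with $h$. That factor is $O(|wh|_D)$.

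In the gain term, use $w(v)\lesssim w(v')+w(v_*')$ and pass to post-collisional variables. For both the gain and the loss term, the square of the other factor is then at most

$$C\iint\big(\langle v\rangle+\langle v_*\rangle\big)\big(w(v)^2+w(v_*)^2\big)|\partial_{\beta_1}f(v_*)|^2|\partial_{\beta_2}g(v)|^2\,\mathrm dv\,\mathrm dv_*.$$

The product of the two brackets is at most $2\langle v\rangle w(v)^2+2\langle v_*\rangle w(v_*)^2$. This gives (A.4). □

**Lemma A.2.** *The operators $K_i$ are bounded on $L^2_v$, $X$ and $D$. The commutators $[K_i,\partial_{v_l}]$ are bounded on $L^2_v$.*

*Proof.* Let $\mathcal S$ be the span of the operators $Ub(\mathsf N)$ with the following properties. The factor $U$ is a product of $m\ge0$ of the operators $A_i,A_i^*$. The finite differences of the sequence $b$ satisfy

$$|\Delta^kb(j)|\le C_k(1+j)^{-m/2-k}\qquad\text{for all }k\ge0.$$

Every element of $\mathcal S$ is bounded on $L^2_v$ and on $X$. The relations

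$$b(\mathsf N)A_i=A_ib(\mathsf N-1),\qquad b(\mathsf N)A_i^*=A_i^*b(\mathsf N+1),\qquad [A_i,A_l^*]=\delta_{il}$$

show that $K_i\in\mathcal S$. They also show that $\mathcal S$ is stable under adjoints and under commutation with $A_i$ and $A_i^*$, hence with $v_i$ and $\partial_{v_i}$.

Commuting with powers of $v$, we find that the elements of $\mathcal S$ are bounded on $L^2(\langle v\rangle^{2k}\mathrm dv)$ for $k\in\mathbb N$. By duality and interpolation, the same holds for all real $k$. Therefore

$$|\langle v\rangle^k\nabla_vK_ig|_2\lesssim|\langle v\rangle^k\nabla_vg|_2+|\langle v\rangle^kg|_2.$$

The components of $v\wedge\nabla_v$ commute with $\mathsf N$, so their commutators with $K_i$ are linear combinations of $K_1,K_2,K_3$. Boundedness on each of the three spaces $D$ follows. □

**Lemma A.3.** *For scalar functions $\gamma,\varphi,E$ of $x\in\mathbb R^3$, and functions $u,h$ of $(x,v)$,*

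$$\|\gamma\varphi\|_{H^{1/2}}\lesssim\|\gamma\|_{H^2}\|\varphi\|_*,\tag{A.5}$$

$$|(Eu,h)|\lesssim\|E\|_{H^{-1/2}}\|u\|_{H^2X'}\|h\|_*,\tag{A.6}$$

$$\big\|\gamma\,|h|_D\big\|\lesssim\|\gamma\|_{L^2\cap L^\infty}\sqrt{\mathsf D[h]},\tag{A.7}$$

$$\|[\mathcal R_i,E]u\|\lesssim\|E\|_{H^3}\|u\|_{H^{-1}L^2_v}.\tag{A.8}$$

*Proof.* Split $\varphi=\varphi_{\rm lo}+\varphi_{\rm hi}$ at $|\xi|=1$. Since $|\xi|^{-2}$ is locally integrable in $\mathbb R^3$,

$$\|\hat\varphi_{\rm lo}\|_{L^1}+\|\varphi_{\rm hi}\|_{H^{1/2}}\lesssim\|\varphi\|_*.$$

Multiplication by an $H^2$ function is bounded on $H^{1/2}$, and $\|\gamma\varphi_{\rm lo}\|_{H^{1/2}}\lesssim\|\gamma\|_{H^{1/2}}\|\hat\varphi_{\rm lo}\|_{L^1}$. This proves (A.5).

The Fourier transform of $x\mapsto\langle u,h\rangle$ is bounded pointwise by $C\,|\hat u|_{X'}*|\hat h|_X$. Hence (A.5) gives

$$\|\langle u,h\rangle\|_{H^{1/2}}\lesssim\|u\|_{H^2X'}\|h\|_*,$$

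and (A.6) follows by duality.

For (A.7), estimate $(I-P)h$ and $Ph_{\rm hi}$ in $L^2D$, and $Ph_{\rm lo}$ in $L^\infty D$.

Finally, the symbol $m_i(\xi)=\mathrm i\xi_i/\langle\xi\rangle$ of $\mathcal R_i$ satisfies

$$|m_i(\xi)-m_i(\zeta)|\lesssim|\xi-\zeta|\,\langle\zeta\rangle^{-1}.$$

This follows from the mean value theorem if $|\xi-\zeta|\le\langle\zeta\rangle/2$, and from the boundedness of $m_i$ otherwise. Young's inequality and $\||\xi|\hat E\|_{L^1}\lesssim\|E\|_{H^3}$ give (A.8). □
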